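# All scaling limits of the height profile of a conditioned Galton–Watson tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kersting proved that the height profile of a size-conditioned critical Galton–Watson tree has a scaling limit when the offspring law is attracted to a stable law of index $\alpha\in(1,2]$. We give a necessary and sufficient condition for convergence of the profile of any random tree that is uniform given its degrees. The limits are Lamperti transforms of excursions with exchangeable increments, preceded in the bounded variation case by an independent exponential delay. This gives an invariance principle for every critical offspring law and an explicit limit for $\alpha=1$. We also prove the converse of Kersting's theorem, and construct one critical offspring law that realises every possible limit along subsequences.

## 1. Introduction

### 1.1 Setting

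Let $T_n$ be a random plane tree with $n$ vertices. Write $d_1\ge\dots\ge d_n$ for its degrees (numbers of children), $Z_k$ for the size of generation $k$, and
$$\sigma^2=\sum_i d_i(d_i-1).$$
We call $T_n$ *degree-uniform* if, given its degrees, it is uniform among plane trees with those degrees. The main example is a Galton–Watson tree with offspring law $\mu$ conditioned on having $n$ vertices. We call $\mu$ *critical* if it has mean 1 and $\mu_1\ne1$, and *aperiodic* if its support has gcd 1. The variables $\xi,\xi_1,\xi_2,\dots$ are i.i.d. with law $\mu$.

Unless stated otherwise, $n$ runs through an arbitrary infinite set of integers. A *scale* is a sequence with $a_n\to\infty$ and $a_n/n\to0$. Put
$$H^n(u)=a_n^{-1}Z_{\lfloor un/a_n\rfloor},\qquad C^n(u)=\int_0^uH^n(v)\,dv,\qquad \nu_n(du)=H^n(u)\,du .$$
Thus $\nu_n$ is a random probability measure on $(0,\infty)$.

Let $\mathbb D_0$ be the space of càdlàg functions on $[0,\infty)$ that tend to 0 at infinity, with the $J_1$ topology of the compact interval $[0,\infty]$. Convergence in $\mathbb D_0$ means the usual $J_1$ convergence together with $\lim_{A\to\infty}\limsup_n\sup_{u\ge A}|f_n(u)|=0$.

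Give the set
$$\Theta=\Big\{\theta=(s,\beta_1,\beta_2,\dots):\ s>0,\ \beta_1\ge\beta_2\ge\dots\ge0,\ \sum_{i\ge1}\beta_i^2\le s^2\Big\}$$
the product topology. Its subsets $\{c\le s\le 1/c\}$ are compact. The *parameter* of $T_n$ is
$$\theta_n=a_n^{-1}\big(\sigma,(d_1-1)_+,(d_2-1)_+,\dots\big)\in\Theta\cup\{0\}.$$

For $\theta\in\Theta$ put $\beta_0=(s^2-\sum_{i\ge1}\beta_i^2)^{1/2}$ and
$$m=\sum_{i\ge1}\beta_i\ \text{ if }\beta_0=0,\qquad m=\infty\ \text{ if }\beta_0>0 .$$
With a Brownian bridge $b$ and uniform variables $U_i$, all independent, let
$$X(t)=X^\theta(t)=\beta_0b(t)+\sum_{i\ge1}\beta_i(\mathbf 1_{\{U_i\le t\}}-t),\qquad 0\le t\le1,$$
and extend $X$ periodically. Let $\rho\in[0,1)$ satisfy $X(\rho-)=\inf X$, and define
$$Y(t)=\big(X(\rho+t)-\inf X\big)\mathbf 1_{[0,1)}(t),\qquad I(t)=\int_0^t\frac{dr}{Y(r)},\qquad L(u)=\sup\{t\in[0,1]:I(t)\le u\}.$$
Finally, let $\Lambda$ be exponential with rate $m$ and independent of $Y$, with $\Lambda=0$ if $m=\infty$. Set
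$$H^\theta(u)=Y\big(L(u-\Lambda)\big)\quad(u\ge\Lambda),\qquad H^\theta(u)=0\quad(u<\Lambda).$$
The proofs show that almost surely $\rho$ is unique, $I$ is finite on $[0,1)$, and $\int H^\theta=1$. For random $\theta$, the construction is made conditionally on $\theta$.

### 1.2 Previous results

Kersting [K] considered critical aperiodic $\mu$ under the assumption

**(A)** $(\xi_1+\dots+\xi_n-n)/a_n$ converges to a non-degenerate stable law of index $\alpha\in(1,2]$.

He proved that $H^n$ converges in $J_1$ to the Lamperti transform of the normalised stable excursion. This limit has integral 1 and is positive immediately after time 0. The finite variance case, conjectured by Aldous, is due to Drmota and Gittenberger [DG].

The most general functional limit theorem I know is due to Angtuncio and Uribe Bravo [AU, Theorem 1]. For deterministic degrees with $\theta_n\to\theta$, they prove $H^n\to H^\theta$ under two further hypotheses:
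$$m=\infty\qquad\text{and}\qquad\int_{1/2}^1\frac{dt}{Y(t)}<\infty\ \text{ a.s.}\tag{1}$$

For $m=\infty$, Aldous, Miermont and Pitman [AMP] identified $H^\theta$ as the width process of the inhomogeneous continuum random tree, and Blanc-Renaudie [B] proved Gromov–Prokhorov convergence to that tree. His theorem gives convergence of $\nu_n$, but does not control individual generation sizes. He also proves convergence of the first branches when $m<\infty$.

For $\alpha=1$, under a local regularity assumption, Kortchemski and Richier [KR] showed that one degree dominates and that its rescaled height is asymptotically exponential. The height and width of these trees were determined in [ADK].

### 1.3 New results

**Theorem 1.** Let the $T_n$ be degree-uniform and let $(a_n)$ be a scale. The following are equivalent.

1. $\theta_n$ converges in law to a random element $\theta$ of $\Theta$.
2. $H^n$ converges in law in $\mathbb D_0$ to a process whose integral is a.s. 1.
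3. $\nu_n$ converges in law to a random probability measure on $(0,\infty)$.

In this case the limit of $H^n$ is $H^\theta$, and its law determines the law of $\theta$.

This removes both hypotheses in (1) and adds the converse. When $m<\infty$, the conclusion of [AU] has to be changed by inserting the delay.

**Corollary 2 (every critical law).** Let $\mu$ be any critical law. Define $\hat H^n$ and $\hat\theta_n$ using the random normalisation $a_n=\sigma(T_n)$. The Prokhorov distance between the conditional laws of $\hat H^n$ and $H^{\hat\theta_n}$, given the degrees, tends to 0 in probability.

**Corollary 3 ($\alpha=1$).** Let $\mu$ be critical with $k^2\mu_k$ slowly varying. Choose $c_n$ with $nP(\xi-1\ge c_n)\to1$, and let $a_n=n\,|E[\xi-1;\,|\xi-1|\le c_n]|$. Then, in law in $\mathbb D_0$,
$$H^n\longrightarrow\big(e^{-(u-\mathcal E)}\mathbf 1_{\{u\ge \mathcal E\}}\big)_{u\ge0},$$
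where $\mathcal E$ is a standard exponential variable.

**Theorem 4 (converse of Kersting's theorem).** Let $\mu$ be critical and aperiodic. Suppose that, for some scale $(a_n)$, the conditions of Theorem 1 hold as $n\to\infty$ through all integers. Then exactly one of the following holds.

- **(a)** $\mu$ and $(a_n)$ satisfy (A), and the limit is Kersting's.
- **(b)** $x\mapsto E[\xi;\xi>x]$ is slowly varying, and the limit is $c\,e^{-(cu-\mathcal E)}\mathbf 1_{\{cu\ge\mathcal E\}}$ for a constant $c>0$.

In particular, (A) is necessary and sufficient for $H^n$ to converge to a limit of integral 1 that is positive immediately after time 0.

**Theorem 5 (a universal offspring law).** There is a critical aperiodic $\mu$ with the following property. For every probability measure $\pi$ on $\Theta$, there are a subsequence and a scale along which $H^n\to H^\theta$ in law, where $\theta$ has law $\pi$.

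Thus the subsequential scaling limits of critical Galton–Watson profiles are exactly the mixtures of the processes $H^\theta$. Taking $\pi=\frac12(\delta_\theta+\delta_{M\theta})$ with $M$ arbitrarily large shows that Corollary 2 needs a random normalisation. I do not determine exactly which laws with $E[\xi;\xi>x]$ slowly varying give convergence; Corollary 3 is a sufficient condition.

The breadth-first time change, and the use of a spine to find mass near the root, come from [K]. The observation that subsequential limits are delayed Lamperti transforms comes from [AU]. The sampling description of the spine in Section 2 is a form of the Foata–Fuchs construction used in [B].

## 2. Counting estimates

We write $(x)_k=x(x-1)\cdots(x-k+1)$.

### Forests

Take $N$ labelled vertices with total degree $N-r$, where $r\ge1$. Give each vertex as many ordered *child slots* as its degree, and add $r$ ordered *root slots*. A forest is an acyclic placement of the vertices in these $N$ slots. For $r=1$, forgetting the labels of a uniform forest gives a uniform plane tree with the given degrees.

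List the vertices $v_1,\dots,v_N$ in breadth-first order, and put $S(j)=r+\sum_{i\le j}(d_{v_i}-1)$. Forests correspond bijectively to orderings with $S(j)>0$ for all $j<N$. By the cycle lemma, there are $r(N-1)!$ of them. Moreover,
$$Z_k=S(Z_0+\dots+Z_{k-1}).\tag{2}$$

Given the first $j<N$ vertices of a uniform forest, the rest of the walk is that of a uniform forest with $S(j)$ roots. Let $P^\circ$ be the law of a uniform ordering. By the counting formula, the law of the first $j$ vertices has $P^\circ$-density
$$\frac{N\,S(j)}{r(N-j)}\mathbf 1_{\{S(0),\dots,S(j)>0\}}.$$
Decompose according to the first $j$ with $S(j)\le x$. For $x>0$ and $J<N$, this gives
$$P\Big(\min_{j\le J}S(j)\le x\Big)\le\frac{xN}{r(N-J)}\,P^\circ\Big(\min_{j\le J}S(j)\le x\Big).\tag{3}$$

**Lemma 6.** Consider a uniform forest with $N$ vertices, $r$ roots and $\sum d_i(d_i-1)\le\sigma^2$. For $0<\eta\le1/4$ and $\ell\ge1$,
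$$P\big(Z_0+\dots+Z_{\ell-1}<\min(\eta N,\ell r/2)\big)\le16\eta\,\frac{\sigma^2+r}{r^2}.$$

*Proof.* Let $J=\lfloor\eta N\rfloor$. By (2), the event implies that $S(j)\le r/2$ for some $j\le J$. The prefactor in (3) is then at most 1, so it suffices to bound the $P^\circ$-probability of this last event.

Under $P^\circ$, the process $S(j)/(N-j)$ is a martingale started at $r/N$, and
$$\operatorname{Var}S(J)\le\frac JN\sum_i(d_i-1)^2\le\eta(\sigma^2+r).$$
If $S(j)\le r/2$ with $j\le N/4$, the martingale has moved by at least $r/(3N)$. Since $N-J\ge3N/4$, Doob's inequality gives the bound. ∎

### The spine

Consider a uniform tree with degrees $d_1,\dots,d_n$. Let $V$ be a uniform vertex, let $|V|$ be its height, and fix $1\le k<n$.

If $|V|\ge k$, the path from the root to $V$ starts through child slots $e_1,\dots,e_k$ belonging to distinct vertices. Let $R$ be the sum of $d_i-1$ over these $k$ vertices. Deleting them leaves a forest $F$ with $n-k$ vertices and $R+1$ roots. These roots have height at most $k$ in the original tree, and $V$ lies in the tree placed in $e_k$.

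For given $e_1,\dots,e_k$, symmetry between the root slots shows that the number of choices of $(F,V)$ is
$$\frac{n-k}{R+1}\,(R+1)(n-k-1)!=(n-k)!.$$
There are $n!$ pairs (tree, vertex) in total. We obtain two facts.

**(S1)** Sample $k$ of the $n$ slots without replacement. Call the sample *good* if it consists of child slots of distinct vertices. The law of $(e_1,\dots,e_k)$ restricted to $\{|V|\ge k\}$ equals the law of the sample restricted to the event that it is good.

**(S2)** Given $e_1,\dots,e_k$, and after a uniform reordering of its trees, $F$ is a uniform forest and $V$ is an independent uniform vertex of it.

**Lemma 7.** Let $\kappa=(k)_2\,\sigma^2/(2(n)_2)$. Then
$$P(|V|<k)\le k/n+\kappa,\qquad P(|V|\ge k)\le\kappa^{-1}+3\kappa^{-1/2},\tag{4}$$
and, for $\lambda\ge0$,
$$E[e^{-\lambda R};|V|\ge k]\le\exp\Big(-\frac kn\sum_id_i\big(1-e^{-\lambda(d_i-1)}\big)\Big).\tag{5}$$

*Proof.* Let $M$ count the pairs of sampled slots that belong to the same vertex. Then $EM=\kappa$, and the root slot is sampled with probability $k/n$. This gives the first bound.

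Separating equal, overlapping and disjoint pairs gives
$$EM^2\le\kappa+\frac{(k)_3}{(n)_3}\sum_i(d_i)_3+\frac{(k)_4}{4(n)_4}\sigma^4\le\kappa+(2\kappa)^{3/2}+\kappa^2.$$
Here we used $\sum(d_i)_3\le\sigma^3$ and the fact that $(k-j)/(n-j)$ decreases in $j$. Chebyshev's inequality for $P(M=0)$ gives the second bound.

By (S1), the left side of (5) is the $k$-th elementary symmetric mean of the numbers $x_i=d_ie^{-\lambda(d_i-1)}$. By Maclaurin's inequality it is at most $(n^{-1}\sum x_i)^k$. Since $\sum d_i<n$, (5) follows. ∎

## 3. The walk and its time change

In Sections 3 and 4 the degrees are deterministic, $(a_n)$ is a scale, and $\theta_n\to\theta\in\Theta$. Indexing the trees by their size is only a notational convenience.

Every $\theta\in\Theta$ arises in this way. For integers $a\to\infty$, take vertices of degrees $\lfloor\beta_ia\rfloor+1$ for $1\le i\le\sqrt a$. Add $\lfloor\beta_0^2a^2/2\rfloor$ vertices of degree 2, then $a^2$ vertices of degree 1, and the required number of leaves.

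We work in $\mathbb D(\mathbb R)$, because $Y$ may jump at 0. By the criterion in [EK, Proposition 3.6.5], $f_n\to f$ in $\mathbb D(\mathbb R)$ if and only if both of the following hold for every $t$.

**(J1)** If $t_n\to t$, all limit points of $f_n(t_n)$ in $[-\infty,\infty]$ lie in $\{f(t-),f(t)\}$.

**(J2)** If $f(t-)\ne f(t)$ and $t_n\le t_n'$ both tend to $t$, there is no subsequence along which $f_n(t_n)\to f(t)$ and $f_n(t_n')\to f(t-)$.

Put $Y_n(t)=a_n^{-1}S(\lfloor nt\rfloor)$ on $[0,1)$, and $Y_n=0$ elsewhere.

**Lemma 8.** Almost surely $\rho$ is unique, $Y(1-)=0$, and $Y$ is bounded away from 0 on compact subsets of $(0,1)$. Moreover, $Y_n\to Y$ in law in $\mathbb D(\mathbb R)$.

*Proof.* Let $B_n$ be the partial sum process, on $[0,1]$, of a uniform permutation of the numbers $x_{n,i}=(d_i-1)/a_n$. We have
$$\sum_ix_{n,i}\to0,\qquad\sum_ix_{n,i}^2=\frac{\sigma^2+1}{a_n^2}\to s^2,\qquad x_{n,i}\to\beta_i,\qquad\min_ix_{n,i}\to0.$$
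Under these conditions, Kallenberg's theorem [Ka, Theorem 3.13] states that $B_n\to X$ in law in $\mathbb D[0,1]$. Extend $B_n$ by $B_n(t+1)=B_n(t)-1/a_n$. Since $X$ is a.s. continuous at the integers, the convergence holds in $\mathbb D(\mathbb R)$.

Let $\rho_n$ be the first time at which $B_n$ attains its minimum on $[0,1]$. By the cycle lemma we may take
$$Y_n=W_n\mathbf 1_{[0,1)},\qquad W_n(t)=B_n(\rho_n+t)-B_n(\rho_n)+1/a_n.$$
From any subsequence extract a further one along which, after Skorokhod representation, $(B_n,\rho_n)\to(X,\rho')$ almost surely. Then $W_n\to W:=X(\rho'+\cdot)-\inf X$.

We have $W_n(0)\to0$ and $W_n(1)=0$. As $W$ is nonnegative and has no negative jumps, (J1) gives $W(0-)=W(1-)=0$. By (J1) and (J2), $W_n(t_n)\to0$ whenever $t_n$ tends to 0 or to 1 from the left. Applying the criterion again gives
$$Y_n\to Y':=W\mathbf 1_{[0,1)}.$$

Let $q<q'$ belong to a countable dense set of a.s. continuity points of $Y'$ in $(0,1)$. Apply (3) to the forest that remains after $\lfloor nq\rfloor$ steps. For $x,y>0$,
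$$P\Big(Y_n(q)>y,\ \inf_{[q,q']}Y_n<x\Big)\le\frac{x}{y(1-q')}.$$
Let $n\to\infty$ and then $x\to0$. Almost surely, for all such $q,q'$, the inequality $Y'(q)>0$ implies $\inf_{[q,q']}Y'>0$.

Almost surely $X$ is constant on no interval. Indeed, if $\beta_0>0$, its increments over proper subintervals have densities. If infinitely many $\beta_i$ are positive, its jumps are dense. In the remaining case it is piecewise linear with negative slope.

Thus $Y'(q)>0$ for arbitrarily small $q$, and $Y'$ is bounded away from 0 on compact subsets of $(0,1)$. It follows that $\rho'$ is, modulo 1, the only point with $X(\rho'-)=\inf X$. Hence $Y'=Y$, whichever subsequence was chosen. ∎

The next lemma is deterministic. Extend $H^n$ and $C^n$ by 0 to the negative axis.

**Lemma 9.** Suppose that $Y_n\to Y$ in $\mathbb D(\mathbb R)$, where $Y$ vanishes outside $[0,1)$, satisfies $Y(1-)=0$, and is bounded away from 0 on compact subsets of $(0,1)$. Suppose also that $C^n\to C\not\equiv0$ locally uniformly, and put $\Lambda=\sup\{u:C(u)=0\}$.

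Then $I$ is finite on $[0,1)$, $C(u)=L((u-\Lambda)_+)$, and $C(\infty)=1$. Moreover,
$$H^n\to H:=(Y\circ C)\mathbf 1_{[\Lambda,\infty)}\ \text{ in }\mathbb D(\mathbb R),\qquad\lim_{A\to\infty}\limsup_n\sup_{u\ge A}H^n(u)=0.$$
In particular, $C$ determines $I$ and hence $Y$.

*Proof.* Let $h_n=a_n/n$. Put $\gamma_n(u)=C^n(h_n\lfloor u/h_n\rfloor)$ for $u\ge0$, and $\gamma_n(u)=-1/n$ for $u<0$. These functions are nondecreasing and converge locally uniformly to $C$. By (2), $H^n=Y_n\circ\gamma_n$. Hence the $H^n$ are uniformly bounded and $C$ is Lipschitz.

Let $u_*=\inf\{u:C(u)=1\}\in(\Lambda,\infty]$. On a compact subinterval of $(\Lambda,u_*)$, the functions $H^n$ are eventually bounded below by a positive constant. Thus $C$ is strictly increasing on $(\Lambda,u_*)$. Therefore $H^n(u)\to Y(C(u))$ for all but countably many $u$ in this interval, and $C'=Y\circ C$ almost everywhere on it. A change of variables gives
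$$\int_{C(u)}^{C(v)}\frac{dt}{Y(t)}=v-u,\qquad\Lambda<u<v<u_*.$$
Letting $u\downarrow\Lambda$ gives $I(C(v))=v-\Lambda$. Thus $I$ is finite on $[0,1)$, and this forces $C(\infty)=1$ even if $u_*=\infty$. The formula for $C$ follows.

For $u\ge\Lambda$ we have $H(u)=Y(C(u))$ and $H(u-)=Y(C(u)-)$. Since $\gamma_n$ is nondecreasing, (J1) and (J2) for $H^n$ at $u$ follow from the same conditions for $Y_n$ at $C(u)$.

If $u_n\to u<\Lambda$, then $\gamma_n(u_n)\to0$, so the limit points of $H^n(u_n)$ lie in $\{0,Y(0)\}$. Suppose that $H^n(u_n)\to Y(0)>0$ along a subsequence. By (J1) and (J2), $H^n\to Y(0)$ pointwise on $(u,\Lambda)$ along that subsequence. This contradicts $C(\Lambda)=0$. Hence $H^n\to H$.

Finally, given $\varepsilon>0$, choose $t<1$ with $\sup_{[t,1]}Y\le\varepsilon$, and choose $A$ with $C(A)>t$. Then $\limsup_n\sup_{u\ge A}H^n(u)\le\varepsilon$. ∎

## 4. The delay

The function $C^n$ has Lipschitz constant at most $\sup Y_n$, so the pairs $(Y_n,C^n)$ are tight. Fix a subsequence along which they converge in law to $(Y,C)$, and put
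$$\Lambda=\sup\{u:C(u)=0\}\in[0,\infty].$$
We show that $(Y,\Lambda)$ has the law prescribed in Section 1.1.

**Lemma 10.** For every $v>0$, we have $P(\Lambda\ge v)\le e^{-mv}$.

*Proof.* Fix $0<u<v$, and put $k=\lfloor un/a_n\rfloor$ and $\ell=\lfloor(v-u)n/a_n\rfloor$. For $\lambda>0$,
$$\sum_i\frac{d_i}{a_n}\big(1-e^{-\lambda(d_i-1)/a_n}\big)\longrightarrow\varphi(\lambda):=\beta_0^2\lambda+\sum_{i\ge1}\beta_i(1-e^{-\lambda\beta_i}).$$
Indeed, the first $K$ terms converge. The remaining sum is $\lambda a_n^{-2}\sum_{i>K}d_i(d_i-1)$ times a factor between $1-\lambda d_{K+1}/a_n$ and 1. Now let $n\to\infty$ and then $K\to\infty$. Note that $\varphi(\lambda)\uparrow m$ as $\lambda\to\infty$.

By (5), for $\delta>0$,
$$\limsup_nP(|V|\ge k,\ R\le\delta a_n)\le e^{\lambda\delta-u\varphi(\lambda)}.$$

Let $0<\eta\le1/4$ and $0<x<\min(\eta,(v-u)\delta/2)$. The vertices in the first $\ell$ generations of $F$ have height less than $k+\ell$ in $T_n$, so they are counted in $nC^n(v)$. By (S2) and Lemma 6,
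$$\limsup_nP\big(|V|\ge k,\ R>\delta a_n,\ C^n(v)<x\big)\le16\eta s^2/\delta^2.$$

Finally, $P(|V|<k\mid T_n)\le C^n(v)$, so $P(|V|<k,\ C^n(v)<x)\le x$. Adding the three bounds gives
$$P(\Lambda\ge v)=P(C(v)=0)\le x+16\eta s^2/\delta^2+e^{\lambda\delta-u\varphi(\lambda)}.$$
Let $x\to0$, $\eta\to0$, $\delta\to0$, $\lambda\to\infty$ and $u\uparrow v$, in this order. ∎

Since $m>0$, we have $\Lambda<\infty$ almost surely. If $m=\infty$, then $\Lambda=0$ almost surely.

**Lemma 11.** If $m<\infty$, then $\Lambda$ is exponential with rate $m$ and independent of $Y$.

*Proof.* Here $\beta_0=0$ and $\beta_1>0$. Fix $u>0$ and put $k=\lfloor un/a_n\rfloor$.

*Step 1: the probability of a thin spine.* Use the sample in (S1). It avoids the slots of the vertices $1,\dots,K$ with probability tending to
$$e^{-u(\beta_1+\dots+\beta_K)}\ge e^{-mu}.$$
It contains the root slot with probability $o(1)$.

Put $\tau^2=\sum_{i>K}d_i(d_i-1)$, so that $\tau^2/a_n^2\to\sum_{i>K}\beta_i^2$. The probability of sampling two slots of one vertex $i>K$ is at most $k^2\tau^2/(2n^2)$. The sum of $d_i-1$ over the sampled slots of vertices $i>K$ has mean $k\tau^2/n$. Hence, for every $\delta>0$,
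$$\liminf_nP(|V|\ge k,\ R\le\delta a_n)\ge e^{-mu}-\Big(\frac{u^2}2+\frac u\delta\Big)\sum_{i>K}\beta_i^2.$$
Let $K\to\infty$. We can then choose $\delta_n\to0$ so that the events $E_n=\{|V|\ge k,\ R\le\delta_na_n\}$ satisfy $\liminf P(E_n)\ge e^{-mu}$.

*Step 2: the tree above a thin spine.* Condition on $E_n$ and on $e_1,\dots,e_k$. Each fixed vertex $i$ with $\beta_i>0$ belongs to $F$ for large $n$. Let $T'$ be the tree of $F$ that contains vertex 1. By (S2), given its vertex set, $T'$ is uniform.

In a uniform forest, the $d_1$ subtrees attached to vertex 1 and the $R$ trees not containing it are exchangeable, since permuting them among their slots is a bijection. Thus any given vertex of $F$ lies outside $T'$ with probability at most
$$\frac R{R+d_1}\le\frac{\delta_na_n}{d_1}\to0.$$
Consequently $|T'|/n\to1$ in probability. With probability tending to 1, $T'$ contains $V$, and is therefore rooted at height exactly $k$. With probability tending to 1, it also contains any fixed vertex $i$ with $\beta_i>0$.

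Since $\sum_{i\ge1}\beta_i^2=s^2$ and $\sigma(T')\le\sigma(T_n)$, the parameter of $T'$ at scale $a_n$ tends to $\theta$ in probability. Apply Lemma 8 conditionally on its degrees. Under $P(\cdot\mid E_n)$, the rescaled walk $Y_n'$ of $T'$ converges in law to a copy of $Y$.

*Step 3: comparison.* Let $\widetilde C^n$ be the rescaled cumulative profile of $T'$. Along a further subsequence, $P(E_n)\to p\ge e^{-mu}$, and under $P(\cdot\mid E_n)$,
$$(Y_n,C^n,Y_n',\widetilde C^n)\to(Y^*,C^*,Y',\widetilde C)\quad\text{in law}.$$
We have $p\,\mathrm{Law}(Y^*,C^*)\le\mathrm{Law}(Y,C)$. In particular, $C^*\not\equiv0$ and $Y^*$ has the path properties in Lemma 8. By Step 2,
$$C^*(v)=\widetilde C((v-u)_+).$$
After Skorokhod representation, Lemma 9 applies to both pairs. It shows that $Y^*=Y'$, and the delay of $C^*$ is at least $u$. Therefore, for every Borel set $A$,
$$P(Y\in A,\ \Lambda\ge u)\ge e^{-mu}P(Y\in A).$$
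The same holds for the complement of $A$. By Lemma 10 the two left sides sum to at most $e^{-mu}$, so both inequalities are equalities. ∎

**Proposition 12.** For deterministic degrees with $\theta_n\to\theta\in\Theta$, we have $H^n\to H^\theta$ in law in $\mathbb D_0$. The law of $H^\theta$ is continuous in $\theta$.

*Proof.* Lemmas 8–11 and Skorokhod representation give convergence in $\mathbb D(\mathbb R)$, together with the required control at infinity. By (4), $EC(u)\le s^2u^2/2$. Since $H^\theta(0)=\lim_{u\downarrow0}C(u)/u$, Fatou's lemma gives $H^\theta(0)=0$ almost surely. Thus 0 is a continuity point, and the convergence restricts to $[0,\infty)$.

Now let $\theta^j\to\theta$. For each $j$, choose a degree sequence of size $n_j$ and a number $a_j\in[j,n_j/j]$ such that the parameter is within $1/j$ of $\theta^j$, and the profile law is within $1/j$ of the law of $H^{\theta^j}$. Applying the first assertion to this sequence proves continuity. ∎

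## 5. Proofs of Theorem 1 and its corollaries

*Proof of Theorem 1.* **1 ⇒ 2.** The triple $(n,a_n,\theta_n)$ determines the degrees. Use Skorokhod representation for $\theta_n$, apply Proposition 12 conditionally on the degrees, and use bounded convergence. The limit is $H^\theta$.

**2 ⇒ 3.** Convergence in $J_1$ implies convergence almost everywhere. Apply Scheffé's lemma.

**3 ⇒ 1.** The variables $a_n|V|/n$ converge in law to a variable in $(0,\infty)$. Given $\varepsilon>0$, choose $0<u<v$ such that, for large $n$,
$$P\big(|V|<\lfloor un/a_n\rfloor\big)\le\varepsilon,\qquad P\big(|V|\ge\lfloor vn/a_n\rfloor\big)\le\varepsilon.$$
Apply (4) conditionally on the degrees. For large $n$, the first event has conditional probability at least $1/2$ when $\sigma/a_n\ge20/u$. The second has conditional probability at least $1/2$ when $\sigma/a_n\le1/(2v)$. Hence
$$P\big(1/(2v)<\sigma/a_n<20/u\big)\ge1-4\varepsilon.$$
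So $(\theta_n)$ is tight, and its subsequential limits take values in $\Theta$. For each such limit $\theta$, the measure $H^\theta(u)\,du$ has the limit law of $\nu_n$.

It remains to show that this law determines the law of $\theta$. By Lemma 9, the measure determines $Y$. Extend $Y$ periodically from $[0,1)$, and let $U$ be an independent uniform variable. Then
$$Y(U+t)-Y(U)=X(\rho+U+t)-X(\rho+U).$$
Modulo 1, the variable $\rho+U$ is uniform and independent of $(\theta,X)$. The increments of $X^\theta$ are invariant in law under cyclic shifts. Hence, given $\theta$, the displayed process has the law of $X^\theta$. Its ordered jumps are the $\beta_i$, and its quadratic variation on $[0,1]$ is $s^2$. This determines the law of $\theta$. ∎

*Proof of Corollary 2.* Consider deterministic degree sequences with $K\le\sigma\le n/K$, normalised by $\sigma$. As $K\to\infty$, the distance in the corollary tends to 0 uniformly over these sequences. Otherwise, compactness of $\{s=1\}$ would give a sequence contradicting Proposition 12.

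It therefore suffices to show that $\sigma\to\infty$ and $\sigma/n\to0$ in probability. For critical $\mu$, the proportion of vertices of degree $k$ in $T_n$ tends to $\mu_k$ in probability, for each $k$ [J, Theorem 7.11]. Some $k\ge2$ has $\mu_k>0$, so $\sigma\to\infty$. Since $\sum d_i=n-1$, we also have
$$n^{-1}\sum_id_i\mathbf 1_{\{d_i>K\}}\to\sum_{k>K}k\mu_k$$
in probability. Hence $d_1/n\to0$, and $\sigma^2\le nd_1$ completes the proof. ∎

*Proof of Corollary 3.* We use the following results of [KR, Section 1.3 and Theorems 1 and 21].

- The sequence $(a_n)$ is a scale, $c_n=o(a_n)$, and $d_1/a_n\to1$ in probability.
- The multiset of degrees is within $o(1)$ in total variation of $\{\xi_1,\dots,\xi_{n-1},\,n-1-\sum_{i<n}\xi_i\}$.

By regular variation, $nP(\xi>a_n)\to0$. By Karamata's theorem,
$$nE[\xi^2;\xi\le a_n]\sim na_n^2P(\xi>a_n)=o(a_n^2).$$
Thus $\sum_{i<n}\xi_i^2=o_P(a_n^2)$, and $\theta_n\to(1,1,0,\dots)$ in probability. For this parameter, $Y(t)=1-t$, $L(u)=1-e^{-u}$ and $m=1$. Apply Theorem 1. ∎

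**Remark.** The second condition in (1) is a real restriction even when $m=\infty$. Take $\beta_0=0$ and $\beta_i=1/i$, and let $X_K$ be the part of $X$ with indices $i>K$. Then
$$Y(1-r)\le r\sum_{i\le K}i^{-1}+2\|X_K\|_\infty.$$
Doob's inequality for the martingale $X_K(t)/(1-t)$ on $[0,1/2]$, together with time reversal, gives $E\|X_K\|_\infty^2=O(1/K)$. By Borel–Cantelli, $\|X_{8^j}\|_\infty\le2^{-j}$ eventually. Hence $Y(1-r)=O(r\log(1/r))$, and the integral in (1) diverges almost surely.

## 6. Proof of Theorem 4

We average over $n$ in such a way that the subtree spanned by three uniform vertices has an explicit law. Their heights then detect whether this subtree has one branch point or two.

### Step 1: a mixture of the trees $T_n$

Let $f(z)=\sum_k\mu_kz^k$ and
$$g(z)=f(z)-zf'(z)=\int_z^1yf''(y)\,dy.$$
For $0<z<1$, let $P_z$ be the Galton–Watson law with offspring probabilities $\mu^z_k=\mu_kz^k/f(z)$. The offspring mean is $1-\varepsilon$, where $\varepsilon=g(z)/f(z)>0$. The factorial moments are $f_j=z^jf^{(j)}(z)/f(z)$. As $z\uparrow1$, we have $\varepsilon\to0$, while $f_2$ stays bounded away from 0.

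Let $Q_z$ be the law of $(T,V_1,V_2,V_3)$ that gives each tree $t$ with an ordered triple of vertices a probability proportional to $P_z(T=t)$. The normalising constant $E_z|T|^3$ is finite, because $P_z(|T|=n)\le z^{n-1}/f(z)^n$ and $f(z)>z$.

Under $Q_z$, given $|T|=n$, the tree has the law of $T_n$ and the $V_i$ are independent uniform vertices. Since $E_z|T|^3\ge(E_z|T|)^3=\varepsilon^{-3}$,
$$Q_z(|T|\le N)\le N^3\varepsilon^3\to0\qquad\text{for every }N.\tag{6}$$

By hypothesis, in $T_n$ the vector $(a_n/n)(|V_1|,|V_2|,|V_3|)$ converges in law to a vector in $(0,\infty)^3$. With (6), this has two consequences as $z\uparrow1$.

- The *ratio vector* $(|V_1|,|V_2|,|V_3|)/\sum_i|V_i|$ converges in law under $Q_z$.
- With $Q_z$-probability tending to 1, no $V_i$ is equal to, or an ancestor of, another. Indeed, in $T_n$ the exceptional probability is at most $6E(|V|+1)/n\to0$.

Outside the exceptional event, the root and the $V_i$ span either a *star*, with one branch point and four segments, or one of three *binary* shapes, with two branch points and five segments. Let $\ell_j$ count the vertices of segment $j$ other than the branch points and the $V_i$.

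By the branching property, the $P_z$-expected number of triples with a given shape and given $(\ell_j)$ is
$$f_3(1-\varepsilon)^{\sum\ell_j}\quad\text{for the star},\qquad f_2^2(1-\varepsilon)^{\sum\ell_j}\quad\text{for each binary shape}.$$
The total weights are $f_3\varepsilon^{-4}$ and $3f_2^2\varepsilon^{-5}$. Thus, conditionally on avoiding the exceptional event, the star has probability
$$p_z=\frac{\chi_z}{\chi_z+3},\qquad\chi_z=\frac{\varepsilon f_3}{f_2^2}=\frac{g(z)f'''(z)}{zf''(z)^2}.$$
Given the shape, the $\ell_j$ are independent geometric variables, and the $\varepsilon\ell_j$ converge to independent standard exponentials.

Let $\mathsf S$ and $\mathsf B$ be the laws of the ratio vector for a star and for a uniformly chosen binary shape, with independent standard exponential segment lengths. Against each bounded continuous test function, the law of the ratio vector under $Q_z$ is
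$$p_z\mathsf S+(1-p_z)\mathsf B+o(1).$$

We claim that $\mathsf S\ne\mathsf B$. Write $h_i$ for the three heights, and consider the event $\{\max(h_1,h_2)\le\delta h_3\}$, where $\delta\le1/2$. For the star, its probability is at least $e^{-1}(1-e^{-\delta/2})^3$.

In a binary shape, the paths to $V_1$ and $V_2$ cover four segments. If $\mathcal E$ is the length of the fifth, then $h_3\le\max(h_1,h_2)+\mathcal E$. The event therefore forces the four lengths to be at most $2\delta\mathcal E$, which has probability $O(\delta^4)$. This proves the claim.

Since the ratio vector converges in law, $p_z$ converges. Hence
$$\chi_z\to\chi\in[0,\infty]\qquad(z\uparrow1).$$

### Step 2: regular variation

Put $w=g/f''$. Then $w(1-)=0$, and $g'=-zf''$ gives
$$w'(z)=-z(1+\chi_z).$$
Thus $w(z)/(1-z)\to1+\chi$. For $G(x)=g(1-x)$ we obtain
$$\frac{xG'(x)}{G(x)}=\frac{x(1-x)}{w(1-x)}\longrightarrow\frac1{1+\chi}=:\alpha-1\qquad(x\downarrow0).$$
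Therefore $G$ is regularly varying at 0 with index $\alpha-1\in[0,1]$.

Suppose that $\chi<\infty$, so $\alpha\in(1,2]$. Then $f''(1-x)\sim(\alpha-1)G(x)/x$ is regularly varying with index $\alpha-2$. By Karamata's Tauberian theorem [F, XIII.5], $\sum_{k\le x}k(k-1)\mu_k$ is regularly varying at infinity with index $2-\alpha$. For a nonnegative variable, this is the criterion for attraction to a stable law of index $\alpha$ [F, XVII.5].

Thus (A) holds with some scale $(a_n')$. By Kersting's theorem, condition 3 of Theorem 1 holds for this scale as well. Consequently both $\sigma/a_n$ and $\sigma/a_n'$ converge in law to variables in $(0,\infty)$.

It follows that $\log(a_n/a_n')$ is bounded. It has only one limit point, because no probability measure on $\mathbb R$ is invariant under a nonzero translation. So $a_n/a_n'$ tends to a positive constant, and (a) holds.

### Step 3: the case $\chi=\infty$

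Now $G$ is slowly varying, and
$$(1-z)\sum_{j\ge0}z^j\sum_{k\ge j+2}k\mu_k=1-f'(z)\sim G(1-z).$$
The Tauberian theorem for monotone coefficients [F, XIII.5] shows that $E[\xi;\xi>x]$ is slowly varying.

To identify the limit, note that $Q_z(\text{star})\to1$. Condition on the star. The product formula for $P_z$ gives the usual size-biased description, with independent ingredients:

- The branch point has degree $\Delta$, where $P(\Delta=k)=(k)_3\mu_k^z/f_3$.
- The $\sum\ell_j$ vertices on the segments have the size-biased offspring law, and $E\sum\ell_j\le4/\varepsilon$.
- Independent $P_z$-trees grow from the $V_i$, and from the children off the spanned subtree of the vertices just listed.

Thus $T$ consists of the branch point, a collection of $\Delta$ independent $P_z$-trees, and a *remainder*. The collection comprises $\Delta-3$ trees at the branch point and the three trees at the $V_i$. The remainder comprises the segment vertices and their side trees.

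Put $b=f_3/f_2$, so that $f_2/\varepsilon=b/\chi_z$ and $b\to\infty$. Since $E[1/(\Delta-2)]\le1/b$, the variables $b/\Delta$ are tight.

For a set of vertices, write $N$ for its size and $A$ for its sum of $d(d-1)$. A $P_z$-tree satisfies
$$EN=1/\varepsilon,\qquad\operatorname{Var}N=\operatorname{Var}(\mu^z)/\varepsilon^3=O(f_2/\varepsilon^3),\qquad EA=f_2/\varepsilon.$$
Given $\Delta$, the collection of $\Delta$ trees therefore satisfies
$$E(\varepsilon N)=\Delta,\qquad\operatorname{Var}(\varepsilon N)=O(\Delta b/\chi_z),\qquad EA=\Delta b/\chi_z.$$
A size-biased degree $\hat\xi$ has $E(\hat\xi-1)=O(f_2)$ and $E\hat\xi(\hat\xi-1)=O(f_3+f_2)$. So the remainder satisfies
$$E(\varepsilon N)=O(f_2/\varepsilon)=O(b/\chi_z),\qquad EA=O(f_3/\varepsilon+f_2^2/\varepsilon^2)=O(b^2/\chi_z).$$

Since $\chi_z\to\infty$ and $b/\Delta$ is tight, Markov's and Chebyshev's inequalities show that $\varepsilon|T|/\Delta$, $\sigma(T)/\Delta$ and $d_1(T)/\Delta$ all tend to 1 in probability. Hence, in $Q_z$-probability,
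$$\frac{\sigma(T)}{\varepsilon|T|}\to1,\qquad\frac{d_1(T)}{\varepsilon|T|}\to1.$$

Condition on $|T|$ and use (6). We obtain integers $n_j\to\infty$ and deterministic numbers $c_j$ such that $\sigma(T_{n_j})/c_j\to1$ and $d_1(T_{n_j})/c_j\to1$ in probability.

But $\theta_n$ converges in law to $\theta\in\Theta$ along all integers. Therefore $c_j/a_{n_j}$ tends to a constant $c\in(0,\infty)$, and $\theta=(c,c,0,\dots)$ almost surely. For this parameter, $Y(t)=c(1-t)$ and $m=c$, which gives (b).

The two cases are exclusive, because the limit in (b) vanishes near 0. ∎

## 7. Proof of Theorem 5

As in Doeblin's construction of universal laws for sums, we treat a countable dense set of targets at widely separated scales. At each scale, the conditioning on size selects the large degrees through an arithmetic constraint.

### Step 1: a dense set of targets

For a finite vector $x$ of positive numbers, let $\theta(x)$ have $s=\|x\|_2$, with the $\beta_i$ equal to the entries of $x$ in decreasing order, followed by zeros.

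Call a finite family $x^1,\dots,x^J$ of such vectors *rigid* if:

- all entries in the family are distinct rationals;
- all the vectors have the same sum $\bar x$;
- the only multisets of entries with sum $\bar x$, repetitions allowed, are $x^1,\dots,x^J$.

A *target* is a probability measure $\sum_j\pi_j\delta_{\theta(x^j)}$, where the family is rigid and the $\pi_j$ are positive rationals. There are countably many targets. We show that they are dense among probability measures on $\Theta$.

It suffices to approximate any finite list of points of $\Theta$ by a rigid family. To approximate one point, keep the positive numbers among $\beta_1,\dots,\beta_K$. If $\beta_0>0$, append $K$ entries equal to $\beta_0/\sqrt K$. Then let $K$ be large. By appending many tiny entries, we can give all the vectors the same sum and at least two entries each, while changing their parameters arbitrarily little.

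Consider the linear space of families with these lengths and equal sums. Suppose a relation $\sum_{j,i}N_{j,i}x_i^j=\bar x$, with nonnegative integer coefficients, holds identically on this space. Varying two entries of one vector in opposite directions shows that $N_{j,i}=N_j$ does not depend on $i$. Then $\sum_jN_j=1$, so the relation is one of the $J$ permitted ones.

Every other such relation defines a proper subspace, as does every equality between two entries. Only finitely many of these subspaces meet a small neighbourhood of a given positive family. A nearby rational point outside them is rigid. This proves density.

Enumerate the targets as $\pi^{(1)},\pi^{(2)},\dots$, with each target repeated infinitely often.

### Step 2: construction of the weights

For weights $w=(w_k)$, let $T_n(w)$ be the plane tree of size $n$ chosen with probability proportional to $\prod_vw_{d(v)}$. Its law depends only on $w_0,\dots,w_{n-1}$. By the cycle lemma, its degrees are the ordered entries of a sequence $(k_1,\dots,k_n)$ with sum $n-1$, chosen with probability proportional to $\prod_iw_{k_i}$.

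Start with $w_0=w_1=1$, all other weights zero, and $n_0=1$. Define the *deficit*
$$\delta(w)=1-\sum_{k\ge2}(k-1)w_k.$$
At the start of stage $q$, the weights have finite support and positive deficit. Write $\pi^{(q)}=\sum_j\pi_j\delta_{\theta(x^j)}$, and let $r_j$ be the length of $x^j$.

First add one atom, beyond both $n_{q-1}$ and the current support, so that
$$0<\delta(w)\le\min(1,\bar x)/q.$$
Let $W=\sum_kw_k$, and let $\zeta_i$ be i.i.d. with law $w/W$. These variables are bounded and take the values 0 and 1 with positive probability. Their mean is $1-\varepsilon$, where $\varepsilon=\delta(w)/W$.

Let $a$ be a large common multiple of the denominators of the $x_i^j$, and put $n=\lfloor a\bar x/\varepsilon\rfloor$. Add the *new atoms*
$$w_{ax_i^j}=\frac Wn\Big(\frac{\pi_j}n\Big)^{1/r_j}.$$
As $a\to\infty$, they reduce the deficit by $o(1)$.

Consider sequences $(k_1,\dots,k_n)$ with sum $n-1$ whose new entries, divided by $a$, form a given multiset with $r$ elements and sum $y$. Necessarily $y\le\bar x/\varepsilon$, so the multiset belongs to a finite list that does not depend on $a$. The total weight of these sequences, divided by $W^n$, is at most
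$$P(\zeta_1+\dots+\zeta_{n-r}=n-1-ay).$$
The required value differs from the mean of the sum by $a(\bar x-y)+O(1)$. If $y\ne\bar x$, Hoeffding's inequality makes this probability exponentially small in $a$.

If $y=\bar x$, rigidity says that the multiset is some $x^j$. By the local central limit theorem, its normalised weight is
$$\frac{(n)_{r_j}}{n^{r_j}}\,\frac{\pi_j}n\,P(\zeta_1+\dots+\zeta_{n-r_j}=n-1-a\bar x)\sim c\,\pi_jn^{-3/2},$$
where $c>0$ does not depend on $j$.

Hence, with probability tending to $\pi_j$, the new degrees of $T_n(w)$ are exactly the entries of $ax^j$. All other degrees are bounded, and contribute $O(n)=o(a^2)$ to $\sigma^2$. So the parameter of $T_n(w)$ at scale $a$ converges in law to $\pi^{(q)}$.

Fix $a=a_q\ge q$, with corresponding size $n=n_q>n_{q-1}$, so large that:

- the law of the parameter is within Prokhorov distance $1/q$ of $\pi^{(q)}$;
- the deficit remains positive;
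- the new atoms lie beyond $n_{q-1}$ and the previous support.

We also have $a_q/n_q\le2\varepsilon/\bar x\le2/q$. This completes stage $q$.

### Step 3: conclusion

The final weights have deficit 0. They are therefore summable, and $\mu=w/\sum_kw_k$ is critical. It is aperiodic because $\mu_1>0$.

All atoms added after stage $q$ lie beyond $n_q$. Thus the $\mu$-Galton–Watson tree conditioned on size $n_q$ has the law analysed at stage $q$, and the numbers $a_q$ form a scale along $(n_q)$.

Given a probability measure $\pi$ on $\Theta$, choose $q_i\uparrow\infty$ with $\pi^{(q_i)}\to\pi$. Along $(n_{q_i})$ the parameters converge in law to $\pi$, and Theorem 1 completes the proof. ∎

## References

[ADK] L. Addario-Berry, S. Donderwinkel, I. Kortchemski, *Critical trees are neither too short nor too fat*, arXiv:2311.06163.

[AMP] D. Aldous, G. Miermont, J. Pitman, *The exploration process of inhomogeneous continuum random trees, and an extension of Jeulin's local time identity*, Probab. Theory Related Fields 129 (2004); arXiv:math/0403137.

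[AU] O. Angtuncio, G. Uribe Bravo, *On the profile of trees with a given degree sequence*, arXiv:2008.12242.

[B] A. Blanc-Renaudie, *Limit of trees with fixed degree sequence*, arXiv:2110.03378.

[DG] M. Drmota, B. Gittenberger, *On the profile of random trees*, Random Structures Algorithms 10 (1997).

[EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[J] S. Janson, *Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation*, Probab. Surveys 9 (2012).

[K] G. Kersting, *On the height profile of a conditioned Galton–Watson tree*, arXiv:1101.3656.

[Ka] O. Kallenberg, *Probabilistic Symmetries and Invariance Principles*, Springer, 2005.

[KR] I. Kortchemski, L. Richier, *Condensation in critical Cauchy Bienaymé–Galton–Watson trees*, Ann. Appl. Probab. 29 (2019), 1837–1877.
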